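\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage{palatino}
\usepackage{hyperref}

\title{Stable motivic homotopy at infinity by inclusion-exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\colim}{colim}
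\newcommand{\T}{\mathscr T}
\newcommand{\un}{\mathbf 1}
\newcommand{\htp}{\Pi}
\newcommand{\HM}{\underline{\mathrm H}}
\newcommand{\Dinj}{\Delta^{\mathrm{inj}}}
\newcommand{\twist}[1]{\langle #1\rangle}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbb Q}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dubouloz, D\'eglise, and {\O}stv{\ae}r that computes the stable motivic homotopy type at infinity from the strata of a normal crossing boundary.
The extension by zero of the unit is a tensor product of two-term complexes, one for each branch of the boundary.
Tensoring this product with the relative dualizing object gives the diagram of Gysin maps, and mapping it into the same object gives the diagram of direct images.
No descent theorem for closed covers, reduction to points, or Atiyah duality is needed.
The proof works in every motivic $\infty$-category over a quasi-compact quasi-separated base.
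\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Remove from a closed manifold finitely many submanifolds in general position.
The homology at infinity of what remains is assembled from two copies of each intersection of the submanifolds.
One copy is covariant for inclusions.
The other is twisted by the normal bundle and is contravariant through Gysin maps.
For curves on a complex surface, this goes back to Mumford's plumbing \cite{Mum}.
Dubouloz, D\'eglise, and {\O}stv{\ae}r established the motivic form of this principle as the main computation of \cite{DDO}.
In this article we derive their theorem from a categorical form of the inclusion-exclusion formula.
\vspace{0.1in}

For a separated morphism of finite type $f\colon X\to S$, put $\htp_S(X)=f_!f^!(\un_S)$ and $\htp^c_S(X)=f_*f^!(\un_S)$.
Following \cite{DDO}, the transformation $f_!\to f_*$ defines the \emph{stable motivic homotopy type at infinity} through the exact homotopy sequence
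$$
\htp^\infty_S(X)\to\htp_S(X)\xrightarrow{\alpha_X}\htp^c_S(X).
$$
Suppose $X$ is the complement of a normal crossing divisor $\partial X=\bigcup_{i\in I}\partial_iX$ in a smooth proper $S$-scheme $p\colon\bar X\to S$.
Let $\partial_JX$ be the reduced intersection of the branches indexed by $J\subset I$, and $N_J$ its normal bundle in $\bar X$.
Then \cite[Theorem 5.3.2]{DDO} asserts that $\htp^\infty_S(X)$ is the homotopy fiber of a map
\begin{equation}\label{eq:intro}
\colim_{n\in(\Dinj)^{op}}\ \bigoplus_{\sharp J=n+1}\htp_S(\partial_JX)
\xrightarrow{\ \mu\ }
\lim_{n\in\Dinj}\ \bigoplus_{\sharp J=n+1}\htp_S(\partial_JX,\twist{N_J}).
\end{equation}
The faces are direct images, the cofaces are Gysin maps, and in degree zero $\mu$ is the homotopical intersection matrix of the branches.
We prove all of this in Theorem \ref{thm:main}.
\vspace{0.1in}

The proof in \cite{DDO} treats the two sides of \eqref{eq:intro} separately.
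The source is identified with $\htp_S(\partial X)$ by a descent theorem for closed covers \cite[Theorem 5.1.7]{DDO}.
That theorem has a homological and a cohomological half, each proved by restricting to points along a conservative family of functors and contracting a \v Cech complex.
The target is identified by combining descent with generalized purity, rigidity, and duality for the singular scheme $\partial X$ \cite[Theorems 4.1.12, 5.2.1, 5.2.5]{DDO}.
Duality can be avoided as in \cite[Corollary 5.1.15]{DDO}, which again rests on the descent theorem.
The expanded version \cite{DDO2} also proceeds by descent, and obtains a coherent diagram of Gysin maps from a replacement lemma for diagrams.
The coherence of Gysin maps in general is studied by D\'eglise, Feld, and Jin \cite{DFJ}.
\vspace{0.1in}

Our starting point is the identity $\chi_X=\prod_i(1-\chi_{\partial_iX})$ between characteristic functions on $\bar X$.
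If $\chi$ denotes instead the unit object extended by zero, the localization sequences of the individual branches give
\begin{equation}\label{eq:product}
\chi_X\simeq\bigotimes_{i\in I}\fib(\un_{\bar X}\to\chi_{\partial_iX}).
\end{equation}
Multiplying out yields a cube.
With $\omega=p^!(\un_S)$, we have
$$
\htp_S(X)=p_*(\chi_X\otimes\omega),\qquad \htp^c_S(X)=p_*\uHom(\chi_X,\omega).
$$
So this one cube computes both ends of $\alpha_X$, and its two images are the two diagrams in \eqref{eq:intro}.
They are homotopy coherent by construction, and a universal property identifies their edges.
The homotopy type of $\partial X$ does not occur in the proof, and purity is used only for smooth schemes.
As we never restrict to points, we need none of the finiteness and continuity hypotheses attached to that method (see \cite[Proposition 4.3.17]{CD}).
Both halves of the descent theorem follow as a by-product (Remark \ref{rem:descent}).
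\vspace{0.1in}

The tools are classical; our contribution is to observe that they suffice.
Formula \eqref{eq:product} is modeled on the stable Koszul complex, which gives local cohomology by tensor product and local homology by internal Hom, as in Greenlees-May \cite{GM}.
The objects $\chi$ are tensor idempotents in the sense of Balmer-Favi \cite{BF}, and the uniqueness of maps between them is familiar from that theory.
Total fibers of cubes are treated by Goodwillie \cite{Goo}.
Resolutions of extensions by zero in the spirit of inclusion-exclusion, for general posets of strata, appear in the work of Petersen \cite{Pet}, Dupont-Juteau \cite{DJ}, and Das-Howe \cite{DH}.
The motivic resolution of \cite{DJ} is close to Proposition \ref{prop:ie}; its counterpart for direct images is deduced there from Verdier duality, under additional hypotheses.
The exchange of the fiber of $\alpha_X$ for a fiber supported on the boundary is due to Wildeshaus \cite[Proposition 2.4]{Wil} for motives.
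We keep this step, and the application of purity one stratum at a time, from \cite{DDO}.
\vspace{0.1in}

In Section \ref{sec:mumford} we specialize to surfaces and recover the exact sequence of Artin-Tate motives of \cite[Corollary 6.3.3]{DDO}.
We do not revisit the duality theorems of \cite{DDO} or its calculations of quadratic intersection degrees.

\subsubsection*{Conventions}
Schemes are quasi-compact and quasi-separated, and separated morphisms are of finite type.
Throughout, $\T$ is a motivic $\infty$-category in the sense of \cite[Definition 2.4.45]{CD} and \cite{Khan}, for instance $\SH$.
Limits, colimits, and fibers are $\infty$-categorical.
We write $\Dinj$ for the category of the ordered sets $[n]$, $n\geq0$, and increasing injections.

\section{Preliminaries and notation}

This section lists everything that the proof of Theorem \ref{thm:main} takes from the literature.

\subsection{Six functors and Gysin maps}

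\begin{num}\label{num:six}
Let $\nu\colon Z\to Y$ be a closed immersion with quasi-compact open complement $u\colon U\to Y$.
Set $\chi_Z=\nu_*(\un_Z)$ and $\chi_U=u_!(\un_U)$.
We use the following parts of the six functor formalism, see \cite{Ayoub}, \cite[Theorem 2.4.50]{CD}, and for non-noetherian schemes \cite[Appendix C]{Hoy}, \cite{Khan}.
\begin{itemize}
\item[(a)] \emph{Localization.}
The functor $\nu_*$ is fully faithful, and $u_!u^*\to\Id\to\nu_*\nu^*$ is an exact homotopy sequence.
In particular, so is $\chi_U\to\un_Y\to\chi_Z$.
An object that vanishes on each member of a finite open cover is zero.
\item[(b)] \emph{Projection formulas.}
For $M\in\T(Y)$, the functors $-\otimes M$ and $\uHom(-,M)$ carry $\chi_U\to\un_Y\to\chi_Z$ to the sequences of counits and units
$$
u_!u^*M\to M\to\nu_*\nu^*M,\qquad \nu_*\nu^!M\to M\to u_*u^*M.
$$
\item[(c)] \emph{Base change.}
Every pullback functor $g^*$ is monoidal, and $g^*\chi_U\simeq\chi_{g^{-1}(U)}$ over the unit object.
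With (b), this gives $\chi_U\otimes\chi_V\simeq\chi_{U\cap V}$ over $\un_Y$ for quasi-compact opens $U$, $V$.
\item[(d)] \emph{Forgetting supports.}
If $p\colon Y\to S$ is proper and $f=pu$, then $p_!=p_*$, $f_!=p_*u_!$, and $f^!=u^*p^!$.
The map $f_!\to f_*$ is obtained by applying $p_*$ to the map $u_!\to u_*$ that restricts to the identity on $U$.
\end{itemize}
\end{num}

\begin{num}\label{num:gysin}
For $q\colon Y\to S$ smooth and separated and $v$ a virtual vector bundle on $Y$, write
$$
\omega_Y=q^!(\un_S),\qquad \htp_S(Y,v)=q_!(\Th(v)\otimes\omega_Y).
$$
The Gysin maps of \cite{DDO} are those of D\'eglise-Jin-Khan \cite[Theorem 3.3.2, \S4.3]{DJK}.
To a separated smoothable lci morphism $g$ with virtual tangent bundle $\tau_g$, these authors attach a transformation $\mathfrak p_g\colon\Th(\tau_g)\otimes g^*\to g^!$.
It is invertible when $g$ is smooth, and it is compatible with composition up to homotopy.

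Let $\nu\colon Z\to Y$ be a closed immersion of smooth separated $S$-schemes, with normal bundle $N_\nu$, so that $\tau_\nu=-\twist{N_\nu}$.
Evaluating $\mathfrak p_\nu$ at $\omega_Y$ and twisting by $\Th(N_\nu)$ gives the relative purity isomorphism
\begin{equation}\label{eq:purity}
\nu^*\omega_Y\xrightarrow{\ \simeq\ }\Th(N_\nu)\otimes\omega_Z.
\end{equation}
It is invertible by compatibility with composition, since $\mathfrak p_q$ and $\mathfrak p_{q\nu}$ are.
Let
$$
\epsilon_\nu\colon\nu_*\omega_Z\to\omega_Y,\qquad
\gamma_\nu\colon\Th(v)\otimes\omega_Y\to\nu_*\big(\Th(\nu^*v+\twist{N_\nu})\otimes\omega_Z\big)
$$
be, respectively, the counit of $(\nu_*,\nu^!)$ and the adjoint of the twist of \eqref{eq:purity} by $\Th(\nu^*v)$.
By definition, their images under $q_!$ are the direct image and the Gysin map
$$
\nu_*\colon\htp_S(Z)\to\htp_S(Y),\qquad \nu^!\colon\htp_S(Y,v)\to\htp_S(Z,\nu^*v+\twist{N_\nu}).
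$$
Let $\lambda\colon Z'\to Z$ be a second such immersion.
Since counits and the transformations $\mathfrak p$ are compatible with composition, there are homotopies
\begin{equation}\label{eq:comp}
\epsilon_{\nu\lambda}\simeq\epsilon_\nu\circ\nu_*(\epsilon_\lambda),\qquad
\gamma_{\nu\lambda}\simeq\nu_*(\gamma_\lambda)\circ\gamma_\nu,
\end{equation}
where the twists are matched by $0\to N_\lambda\to N_{\nu\lambda}\to\lambda^*N_\nu\to0$.
We require no higher coherence of these homotopies.
\end{num}

\subsection{Cubes}

\begin{num}\label{num:tfib}
Let $I$ be a finite set.
A \emph{cube} in a stable $\infty$-category is a functor $F$ on the poset of subsets of $I$.
Its \emph{total fiber} is the fiber of $F(\varnothing)\to\lim_{J\neq\varnothing}F(J)$.
As an object over $F(\varnothing)$, it can be computed by taking fibers in one direction after another, see \cite[\S1]{Goo}.
Indeed, the total fiber is right adjoint to the functor that places an object at $\varnothing$ and zero elsewhere, and that functor is a composite of its one-dimensional instances.
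\end{num}

\begin{num}\label{num:simplicial}
Choose a total order on $I$.
Then $J\mapsto[\sharp J-1]$ is a functor from nonempty subsets of $I$ to $\Dinj$.
The semi-cosimplicial object $F^\bullet$ associated with a cube $F$ is the right Kan extension along this functor.
The comma category under $[n]$ consists of the pairs $J\subset K$ with $\sharp J=n+1$.
It has one component for each $J$, with initial object $K=J$.
Hence
$$
F^n=\bigoplus_{\sharp J=n+1}F(J),\qquad \lim_{n\in\Dinj}F^n\simeq\lim_{J\neq\varnothing}F(J),
$$
the second formula by transitivity of Kan extensions.
The $k$-th coface $F^{n-1}\to F^n$ is the sum of the edges $F(K-\{i_k\})\to F(K)$ over all $K=\{i_0<\dots<i_n\}$.
Dually, a contravariant cube gives a semi-simplicial object, whose colimit is that of the cube over $J\neq\varnothing$.
\end{num}

\section{Normal crossing boundaries}

\subsection{The inclusion-exclusion cube}

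\begin{num}\label{num:cube}
Let $(Z_i)_{i\in I}$ be a finite family of closed subschemes of a scheme $Y$, with quasi-compact complements $U_i$, and put $U=\bigcap_iU_i$.
For $\varnothing\neq J\subset I$, let $\nu_J\colon Z_J\to Y$ be any closed subscheme with underlying set $\bigcap_{i\in J}Z_i$, and let $Z_\varnothing=Y$.
We define $A$ to be the tensor product of the arrows $\un_Y\to\chi_{Z_i}$, that is, the cube
$$
A\colon[1]^I\longrightarrow\T(Y)^I\xrightarrow{\ \otimes\ }\T(Y),\qquad A(J)=\bigotimes_{i\in J}\chi_{Z_i}.
$$
\end{num}

\begin{prop}\label{prop:ie}
For every $J\subset I$ we have $A(J)\simeq\chi_{Z_J}$ under $A(\varnothing)=\un_Y$, and there is an exact homotopy sequence
\begin{equation}\label{eq:ie}
\chi_U\to\un_Y\to\lim_{J\neq\varnothing}A(J).
\end{equation}
\end{prop}

\begin{proof}
The object $A(J)$ vanishes on $U_i$ for each $i\in J$, hence on their union $Y-Z_J$.
So $A(J)\simeq\nu_{J*}\nu_J^*A(J)$ by localization.
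For $i\in J$, the functor $\nu_J^*$ kills $\chi_{U_i}$ and therefore inverts $\un_Y\to\chi_{Z_i}$.
Being monoidal, it inverts $\un_Y\to A(J)$.
This proves the first claim.

The tensor product is exact in each variable.
By \ref{num:tfib} and \ref{num:six}(a),(c), the total fiber of $A$, as an object over $\un_Y$, is thus
\[
\bigotimes_{i\in I}\fib(\un_Y\to\chi_{Z_i})\simeq\bigotimes_{i\in I}\chi_{U_i}\simeq\chi_U.\qedhere
\]
\end{proof}

Let $M\in\T(Y)$.
By Proposition \ref{prop:ie} and \ref{num:six}(b), $A\otimes M$ is a cube under $M$ whose vertices are the units $M\to\nu_{J*}\nu_J^*M$.
Likewise, $\uHom(A,M)$ is a contravariant cube over $M$ whose vertices are the counits $\nu_{J*}\nu_J^!M\to M$.
The vertices determine the edges.

\begin{lm}\label{lm:unique}
For $J\subset K$, the space of maps $\nu_{J*}\nu_J^*M\to\nu_{K*}\nu_K^*M$ under $M$ is contractible.
So is the space of maps $\nu_{K*}\nu_K^!M\to\nu_{J*}\nu_J^!M$ over $M$.
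\end{lm}

\begin{proof}
Let $M'$ be in the essential image of $\nu_{K*}$, which is contained in that of $\nu_{J*}$.
Since $\nu_{J*}$ is fully faithful, the unit and the counit induce equivalences
$$
\Map(\nu_{J*}\nu_J^*M,M')\to\Map(M,M'),\qquad \Map(M',\nu_{J*}\nu_J^!M)\to\Map(M',M).
$$
The two spaces in the statement are fibers of such maps.
\end{proof}

\subsection{Computation of the homotopy type at infinity}

\begin{num}\label{num:setting}
Let $p\colon\bar X\to S$ be smooth and proper.
Let $(\partial_iX)_{i\in I}$ be a finite, totally ordered family of reduced closed subschemes of $\bar X$, with union $\partial X$ and open complement $u\colon X\to\bar X$.
For $\varnothing\neq J\subset I$, we assume that the reduced intersection $\partial_JX$ of the $\partial_iX$, $i\in J$, is smooth over $S$; it may be empty.
We denote the inclusions by $\nu_J\colon\partial_JX\to\bar X$ and $\nu_K^J\colon\partial_KX\to\partial_JX$ for $J\subset K$, and the normal bundle of $\nu_J$ by $N_J$.
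Each $\nu_J$ is of finite presentation, so its complement is quasi-compact.

These assumptions hold for the irreducible components of a normal crossing divisor in the sense of \cite[Definition 5.1.1]{DDO}.
As in that definition, the branches may be tangent.
We impose no condition on codimensions.
\end{num}

\begin{thm}\label{thm:main}
In the setting of \ref{num:setting}, $\htp_S^\infty(X)$ is canonically isomorphic to the homotopy fiber of a composite
$$
\mu\colon\colim_{n\in(\Dinj)^{op}}\ \bigoplus_{\sharp J=n+1}\htp_S(\partial_JX)
\longrightarrow\htp_S(\bar X)\longrightarrow
\lim_{n\in\Dinj}\ \bigoplus_{\sharp J=n+1}\htp_S(\partial_JX,\twist{N_J}).
$$
Between degrees $n$ and $n-1$, the $k$-th face on the left and the $k$-th coface on the right are
$$
\sum_{K=\{i_0<\dots<i_n\}}\big(\nu_K^{K-\{i_k\}}\big)_*
\qquad\text{and}\qquad
\sum_{K=\{i_0<\dots<i_n\}}\big(\nu_K^{K-\{i_k\}}\big)^!.
$$
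The two arrows have components $\nu_{J*}$ and $\nu_J^!$.
In particular, $\mu$ is given in degree zero by
$$
(\nu_j^!\nu_{i*})_{i,j\in I}\colon\bigoplus_{i\in I}\htp_S(\partial_iX)\longrightarrow\bigoplus_{j\in I}\htp_S(\partial_jX,\twist{N_j}).
$$
\end{thm}

\begin{proof}
Let $A$ be the cube of \ref{num:cube} for $Y=\bar X$ and $Z_J=\partial_JX$, so that $U=X$.
Put $\omega=\omega_{\bar X}$ and
$$
C=\colim_{J\neq\varnothing}p_*\uHom(A(J),\omega),\qquad L=\lim_{J\neq\varnothing}p_*(A(J)\otimes\omega).
$$
Apply the exact functors $p_*(-\otimes\omega)$ and $p_*\uHom(-,\omega)$ to \eqref{eq:ie}.
The limit there is finite, so by \ref{num:six}(b),(d) we obtain exact homotopy sequences
\begin{equation}\label{eq:two}
\htp_S(X)\xrightarrow{\ a\ }\htp_S(\bar X)\to L,\qquad
C\to\htp_S(\bar X)\xrightarrow{\ b\ }\htp_S^c(X).
\end{equation}
The map $ba$ is the image under $p_*$ of $u_!u^*\omega\to\omega\to u_*u^*\omega$.
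This composite restricts to the identity on $X$, so $ba=\alpha_X$ by \ref{num:six}(d).
Define $P$ by requiring the upper left square below to be cartesian:
$$
\xymatrix@R=16pt@C=26pt{
P\ar[r]\ar[d] & C\ar[r]\ar[d] & 0\ar[d] \\
\htp_S(X)\ar[r]^-{a}\ar[d] & \htp_S(\bar X)\ar[r]^-{b}\ar[d] & \htp_S^c(X) \\
0\ar[r] & L &
}
$$
The other two squares are cartesian by \eqref{eq:two}.
Pasting horizontally and vertically gives
$$
\htp_S^\infty(X)=\fib(\alpha_X)\simeq P\simeq\fib\big(C\to\htp_S(\bar X)\to L\big).
$$

It remains to identify the diagrams that define $C$ and $L$.
As an object over $\omega$, the vertex $\uHom(A(J),\omega)$ is the counit
$$
\epsilon_{\nu_J}\colon\nu_{J*}\omega_{\partial_JX}\to\omega.
$$
As an object under $\omega$, the vertex $A(J)\otimes\omega$ is the unit $\omega\to\nu_{J*}\nu_J^*\omega$, which \eqref{eq:purity} identifies with
$$
\gamma_{\nu_J}\colon\omega\to\nu_{J*}\big(\Th(N_J)\otimes\omega_{\partial_JX}\big).
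$$
For $J\subset K$, formula \eqref{eq:comp} says that $\nu_{J*}(\epsilon_{\nu_K^J})$ is a map over $\omega$, and that $\nu_{J*}(\gamma_{\nu_K^J})$ is a map under $\omega$, between the vertices indexed by $J$ and $K$.
By Lemma \ref{lm:unique}, these are the edges of the two cubes.

Now apply $p_*=p_!$.
We find that $C$ is the colimit of the objects $\htp_S(\partial_JX)$ along the maps $(\nu_K^J)_*$, and that $C\to\htp_S(\bar X)$ has components $\nu_{J*}$.
Similarly, $L$ is the limit of the objects $\htp_S(\partial_JX,\twist{N_J})$ along the maps $(\nu_K^J)^!$, and $\htp_S(\bar X)\to L$ has components $\nu_J^!$.
Grouping the subsets $J$ by cardinality as in \ref{num:simplicial} gives the statement.
\end{proof}

\begin{rem}\label{rem:compare}
A map from a colimit to a limit is in general not determined by its component in degree zero, so let us check that $\mu$ is the map meant in \cite{DDO}.
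By \eqref{eq:two} and localization, $C$ is $\htp_S(\partial X)$ over $\htp_S(\bar X)$, and $L$ is the cofiber $\htp_S(\bar X,X)$ of $a$.
Thus $\mu$ is the composite $\htp_S(\partial X)\to\htp_S(\bar X)\to\htp_S(\bar X,X)$.
This is the map $\beta$ of \cite[Proposition 3.2.2]{DDO}, from which $\mu$ is obtained there.

The higher homotopies in the diagrams involve no choice either.
Let $(x_J)$ be objects of an $\infty$-category $\mathscr C$, indexed by a poset $Q$, with $\Map(x_J,x_K)$ contractible for $J\leq K$.
The full subcategory of $Q\times\mathscr C$ on the pairs $(J,x_J)$ projects to $Q$ by an equivalence, so the space of $Q$-diagrams with vertices $x_J$ is contractible.
By Lemma \ref{lm:unique}, our cubes are therefore the only ones over $\omega$ and under $\omega$ with vertices $\epsilon_{\nu_J}$ and $\gamma_{\nu_J}$.
In particular, the diagram on the left in Theorem \ref{thm:main} is the one induced by the ordered \v Cech scheme of the branches, as in \cite[\S5.1]{DDO}.
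\end{rem}

\begin{rem}\label{rem:descent}
Suppose the $Z_i$ cover $Y$ in \ref{num:cube}.
Then \eqref{eq:ie} reads $\un_Y\simeq\lim_{J\neq\varnothing}A(J)$.
For $g\colon Y\to S$ separated and $\mathbb E\in\T(S)$, put $g_J=g\nu_J$.
Applying $g_!\uHom(-,g^!\mathbb E)$ and $g_*(-\otimes g^*\mathbb E)$ gives
$$
\colim_{J\neq\varnothing}g_{J!}g_J^!\mathbb E\simeq g_!g^!\mathbb E,\qquad
g_*g^*\mathbb E\simeq\lim_{J\neq\varnothing}g_{J*}g_J^*\mathbb E.
$$
These are the two halves of \cite[Theorem 5.1.7]{DDO}.
\end{rem}

\section{Mumford's plumbing for motives}\label{sec:mumford}

\subsection{Artin-Tate motives at infinity}

\begin{num}\label{num:surface}
We take $\T=\DM_\QQ$ and write $M_S$ for $\htp_S$.
Twisting by a vector bundle of rank $r$ then amounts to the twist $(r)[2r]$.
In \ref{num:setting}, suppose that $\bar X/S$ has relative dimension two, that each $q_i\colon\partial_iX\to S$ is isomorphic to $\PP^1_S$, that $q_{ij}\colon\partial_{ij}X\to S$ is finite \'etale for $i<j$, and that triple intersections are empty.
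Consider the maps
$$
d\colon\bigoplus_{i<j}M_S(\partial_{ij}X)\to\bigoplus_{i\in I}\un_S,\qquad
d'\colon\bigoplus_{i\in I}\un_S(2)\to\bigoplus_{i<j}M_S(\partial_{ij}X)(2).
$$
Here $d$ has components $q_{ij*}$ and $-q_{ij*}$ from the summand $ij$ to the summands $i$ and $j$, and $d'$ has components $q_{ij}^!$ and $-q_{ij}^!$ in the opposite direction.

As in \cite[\S6.3]{DDO}, we assume that the motivic $t$-structure on Artin-Tate motives over $S$ is available.
We only use that its heart contains the Tate twists of $\un_S$ and of the $M_S(\partial_{ij}X)$.
Let $\HM_n$ be its homology functors, and put $\HM_n^\infty(X)=\HM_n(M_S^\infty(X))$.
\end{num}

\begin{cor}\label{cor:surface}
We have $\HM_n^\infty(X)=0$ unless $0\leq n\leq3$, and there is an exact sequence
\begin{align*}
0&\to\HM_3^\infty(X)\to\bigoplus_{i\in I}\un_S(2)\xrightarrow{\ d'\ }\bigoplus_{i<j}M_S(\partial_{ij}X)(2)\\
&\to\HM_2^\infty(X)\to\bigoplus_{i\in I}\un_S(1)\xrightarrow{(\partial_iX\cdot\partial_jX)}\bigoplus_{j\in I}\un_S(1)\\
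&\to\HM_1^\infty(X)\to\bigoplus_{i<j}M_S(\partial_{ij}X)\xrightarrow{\ d\ }\bigoplus_{i\in I}\un_S\to\HM_0^\infty(X)\to0.
\end{align*}
\end{cor}

\begin{proof}
The diagrams in Theorem \ref{thm:main} vanish in degrees above one.
So $M_S^\infty(X)$ is the fiber of $\mu\colon C\to L$, where $C$ is the cofiber of the difference of the two faces and $L$ is the fiber of the difference of the two cofaces.
By the projective bundle formula, the homology of $M_S(\partial_iX)$ is $\un_S$ in degree $0$, through $q_{i*}$, and $\un_S(1)$ in degree $2$, through $q_i^!$.
Direct images and Gysin maps are compatible with composition, so the only homology objects of $C$ and $L$ are
\begin{align*}
\HM_0(C)&=\coker d, & \HM_1(C)&=\ker d, & \HM_2(C)&=\textstyle\bigoplus_i\un_S(1),\\
\HM_2(L)&=\textstyle\bigoplus_j\un_S(1), & \HM_3(L)&=\coker d', & \HM_4(L)&=\ker d'.
\end{align*}
The entries of $\HM_2(\mu)$ are the maps $q_{j*}\nu_j^!\nu_{i*}q_i^!$.
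Now $q_{j*}\nu_j^!\colon M_S(\bar X)\to\un_S(1)[2]$ is the class of the divisor $\partial_jX$.
Composing with $\nu_{i*}$ restricts this class to $\partial_iX$, and composing with $q_i^!$ takes its degree.
The entry is thus the intersection number $\partial_iX\cdot\partial_jX$.
The long exact homology sequence of $M_S^\infty(X)\to C\to L$ gives the result.
\end{proof}

\begin{ex}
Let $X=\mathbf G_m^2$ be the complement of the three coordinate lines in $\PP^2_\QQ$.
Both $d$ and $d'$ have rank two, and all entries of the intersection matrix equal $1$.
Hence $\HM_0^\infty(X)=\un$ and $\HM_3^\infty(X)=\un(2)$, and there are exact sequences
$$
0\to\un(1)^{\oplus2}\to\HM_1^\infty(X)\to\un\to0,\qquad
0\to\un(2)\to\HM_2^\infty(X)\to\un(1)^{\oplus2}\to0.
$$
The ranks $1,3,3,1$ are the Betti numbers of the three-dimensional torus, which is the boundary at infinity of $(\mathbb C^\times)^2$.
\end{ex}

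\begin{thebibliography}{DD{\O}22}

\bibitem[Ayo07]{Ayoub}
J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique, I}, Ast\'erisque \textbf{314} (2007).

\bibitem[BF11]{BF}
P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), 1161--1185.

\bibitem[CD19]{CD}
D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer Monographs in Mathematics, Springer, 2019.

\bibitem[DH22]{DH}
R.~Das and S.~Howe, \emph{Cohomological and motivic inclusion-exclusion}, arXiv:2204.04165.

\bibitem[DFJ26]{DFJ}
F.~D\'eglise, N.~Feld, and F.~Jin, \emph{Homotopy coherent Gysin functoriality}, arXiv:2605.01855.

\bibitem[DJK21]{DJK}
F.~D\'eglise, F.~Jin, and A.~A.~Khan, \emph{Fundamental classes in motivic homotopy theory}, J. Eur. Math. Soc. \textbf{23} (2021), 3935--3993.

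\bibitem[DD{\O}21]{DDO}
A.~Dubouloz, F.~D\'eglise, and P.~A.~{\O}stv{\ae}r, \emph{Stable motivic homotopy theory at infinity}, arXiv:2104.03222.

\bibitem[DD{\O}22]{DDO2}
A.~Dubouloz, F.~D\'eglise, and P.~A.~{\O}stv{\ae}r, \emph{Punctured tubular neighborhoods and stable homotopy at infinity}, arXiv:2206.01564.

\bibitem[DJ20]{DJ}
C.~Dupont and D.~Juteau, \emph{The localization spectral sequence in the motivic setting}, arXiv:2003.04217.

\bibitem[Goo92]{Goo}
T.~G.~Goodwillie, \emph{Calculus II: analytic functors}, $K$-Theory \textbf{5} (1992), 295--332.

\bibitem[GM92]{GM}
J.~P.~C.~Greenlees and J.~P.~May, \emph{Derived functors of $I$-adic completion and local homology}, J. Algebra \textbf{149} (1992), 438--453.

\bibitem[Hoy14]{Hoy}
M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. \textbf{14} (2014), 3603--3658.

\bibitem[Kha16]{Khan}
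A.~A.~Khan, \emph{Motivic homotopy theory in derived algebraic geometry}, Ph.D. thesis, Universit\"at Duisburg-Essen, 2016.

\bibitem[Mum61]{Mum}
D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{9} (1961), 5--22.

\bibitem[Pet17]{Pet}
D.~Petersen, \emph{A spectral sequence for stratified spaces and configuration spaces of points}, Geom. Topol. \textbf{21} (2017), 2527--2555.

\bibitem[Wil06]{Wil}
J.~Wildeshaus, \emph{The boundary motive: definition and basic properties}, Compos. Math. \textbf{142} (2006), 631--656.

\end{thebibliography}

\end{document}
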